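\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Go}{G^{\circ}}
\newcommand{\Tin}{T_{\mathrm{in}}}
\newcommand{\Tout}{T_{\mathrm{out}}}
\newcommand{\tp}{\mathsf{T}}
\begin{document}
\title[The Anderson Transition on Adeles]{Schr\"odinger Type Equations and the Anderson Transition on Adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators with random potentials over the ring of finite adeles. The kinetic term is the adelic Vladimirov operator $\sum_p\sigma_pD_p^b$, which generates a Markov process. For an explicit family of diffusion constants $\sigma_p$, and for a dense class of single-site distributions, we prove an Anderson transition. The free operator has purely singular continuous spectrum. The random operator has absolutely continuous spectrum filling a prescribed interval, and it is localized at large energy or large disorder. Several places are needed for this effect: the Vladimirov operator of one $p$-adic field, and the isotropic adelic operator of Torba and Z\'u\~niga-Galindo, have no absolutely continuous spectrum for any locally bounded potential.
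\end{abstract}
\maketitle

\section{Introduction}

Over the past three decades, diffusion on $p$-adic and adelic spaces has grown into a substantial theory. One source of interest is the description of relaxation in glasses and proteins by hierarchical landscapes \cite{ABKO}. Another is the proposal that physical space is non-Archimedean or adelic \cite{Manin}, \cite{VVZ}. Markov processes on the adeles and their heat kernels are constructed in \cite{Blair}, \cite{TZ}, \cite{Weis}, \cite{Raj}, among others. Torba and Z\'u\~niga-Galindo \cite{TZ} posed the study of adelic Schr\"odinger equations as an open problem, and Weisbart \cite{Weis} and Urban \cite{Urban} then proved Feynman--Kac formulas. These formulas concern imaginary time. They leave open a basic question about the real time equation: can a particle propagate through a disordered adelic medium, or is it always trapped?

For random potentials on a single ultrametric space the known answers are negative. Molchanov \cite{Mol}, Kritchevski \cite{Kri}, and von Soosten and Warzel \cite{SW1} proved that the hierarchical Anderson model has pure point spectrum at every disorder and in every spectral dimension. Moreover, no potential whatsoever produces absolutely continuous spectrum in that model \cite{SW2}; see also \cite{BGM}. Continuous spectrum has been found for ultrametric random matrices \cite{SW3}, where the hopping is itself random and is not summable. In other geometries, absolutely continuous spectrum at weak disorder is known on trees \cite{Klein} and antitrees \cite{Sadel}. For $\mathbb{Z}^d$, $d\geq3$, with uniformly distributed potential it is the subject of the recent preprint \cite{OAI}, which we do not use.

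In this article we show that the adeles support both phases. We take the generator of the diffusion of \cite{Blair}, \cite{Weis}, and consider
\begin{equation}\label{model}
H=\sum_p\sigma_p\,(D_p^b-1)+\lambda V,\qquad \sigma_p=\Bigl(1+\frac pP\Bigr)^{-a},\quad 1<a<\frac32,\quad b>0,
\end{equation}
on $L^2(\Af)$. The potential $V$ takes independent values on the cosets of $\Zh=\prod_p\mathbb{Z}_p$. Their law may be, for instance, any bounded distribution convolved with an arbitrarily narrow Cauchy distribution, or any positive rational density that decays like $v^{-2}$. A bounded deterministic potential may be added. We prove that for every $\lambda>0$ and every bounded interval $I$, once $P$ is large, the absolutely continuous spectrum of $H$ almost surely contains $I$. On $\Zh$-periodic functions the spectrum in $I$ is purely absolutely continuous, while the same operator is pure point at large energies. For large $\lambda$ all of the spectrum is pure point, and for $\lambda=0$ it is singular continuous. Thus the extended states are created by the disorder. The parameter $P$ is roughly the range of primes that take part in the motion at full strength, and it plays the role of a dimension. To our knowledge this is the first proof of an Anderson transition for a $p$-adic or adelic Schr\"odinger operator.

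The proof reveals the potential on an increasing sequence of compact open subgroups. We replace the potential outside the subgroup by its exact average, as in the model of Lloyd \cite{Lloyd}, and we use the Cayley transform to turn the potential inside into random phases, as in \cite{FGP}. Two estimates do the work. First, the primes not yet included let \emph{every} state escape from the subgroup at a polynomial rate. This has no counterpart at a single place, where a ball communicates with its exterior through one channel only. Second, enlarging the subgroup increases the second moment of the Green function, tested on arbitrary vectors, by a summable amount. This step combines a multiple scattering expansion with Hoeffding's decomposition \cite{Hoef}. The use of arbitrary test vectors, and the comparison of two values of the absorption, are borrowed from the theory of local laws for random matrices \cite{EY}, \cite{KY}.

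The paper is arranged as follows. Section \ref{S2} fixes notation and lists the results we quote. Section \ref{S3} introduces the operators and the potentials. It also treats the isotropic operator of \cite{TZ} and the free operator, see Propositions \ref{PropIso} and \ref{PropFree}. In Section \ref{S4} we construct the subgroups and estimate the escape rate, see Proposition \ref{PropEscape}. In Section \ref{S5} we bound the Green function up to the real axis, see Proposition \ref{PropStep} and Theorem \ref{ThmGreen}. Section \ref{S6} derives the absolutely continuous spectrum, see Theorem \ref{ThmAC}. Section \ref{S7} proves localization by the fractional moment method and collects the results in Theorem \ref{ThmMain}.

Several questions remain open. We do not treat $a\geq3/2$, or arbitrarily small $\lambda$ with $P$ fixed. Our single-site laws have Cauchy tails, so Gaussian and compactly supported laws are not covered, although they are limits in total variation of laws that are. It would also be interesting to decide whether two places suffice for a transition.

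\section{Preliminaries}\label{S2}

\subsection{Finite adeles on $\mathbb{Q}$}

We follow the conventions of \cite{TZ}. The letter $p$ always denotes a finite prime. The ring $\Af$ is the restricted product of the fields $\mathbb{Q}_p$, its Haar measure gives $\Zh$ mass one, and $\chi$ is the standard additive character. The quotient
\[
\Gamma=\Af/\Zh=\bigoplus_p\mathbb{Q}_p/\mathbb{Z}_p
\]
is a countable group with dual $\Zh$. We identify the $\Zh$-periodic functions in $L^2(\Af)$ with $\ell^2(\Gamma)$, whose standard basis is $(e_x)$. The symbol $\one_B$ stands both for an indicator function and for multiplication by it. Inner products are linear in the second argument, and $\varphi^\tp\psi=\sum_x\varphi(x)\psi(x)$ is the bilinear pairing. For a random vector $Y$ we put $\|Y\|_k=(\E\|Y\|^k)^{1/k}$.

\subsection{Results from spectral theory and probability}

We use the following facts.

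\begin{itemize}
\item[(F1)] A self-adjoint trace class perturbation does not change the absolutely continuous spectrum \cite[Ch. X]{Kato}.

\item[(F2)] Let $F$ be the Stieltjes transform of a finite measure $\mu$, and let $I$ be an open interval. If $\liminf_{\delta\downarrow0}\int_I|F(E+i\delta)|^2dE<\infty$, then $\mu$ is absolutely continuous on $I$ \cite[Theorem 4.1]{Klein}.

\item[(F3)] Let $H$ be the sum of a bounded self-adjoint operator on $\ell^2(\Gamma)$ and a potential whose values are independent and have densities. Let $J\subset\mathbb{R}$ be open. Suppose that $\lim_{\delta\downarrow0}\|(H-E-i\delta)^{-1}e_x\|<\infty$ almost surely, for every $x$ and almost every $E\in J$. Then almost surely $H$ has pure point spectrum in $J$ \cite{SiWo}, \cite[Ch. 5]{AW}.

\item[(F4)] Let $Z_1,Z_2,\ldots$ be finitely many independent positive semidefinite $d\times d$ matrices with $\|Z_j\|\leq\varrho$ and $\sum\E Z_j=\frac12$. Then $\sum Z_j\geq\frac14$ with probability at least $1-d\,e^{-1/(16\varrho)}$ \cite[Theorem 1.1]{Tropp}.

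\item[(F5)] Martingale differences $d_k$ with values in a Hilbert space satisfy $\|\sum d_k\|_4^2\leq C\sum\|d_k\|_4^2$, with an absolute constant $C$ \cite{Burk}.
\end{itemize}

\begin{lemma}\label{LemHoef}
Let $\zeta_1,\ldots,\zeta_p$ be independent random elements. For each nonempty $J\subset\{1,\ldots,p\}$ with $|J|\leq d$, let $h_J$ be a Hilbert space valued function of $(\zeta_j)_{j\in J}$ whose average over $\zeta_j$ vanishes for every $j\in J$. Then
\[
\Bigl\|\sum_Jh_J\Bigr\|_4^2\leq C^d\sum_J\|h_J\|_4^2 .
\]
\end{lemma}

\begin{proof}
The sums $\sum_{\max J=k}h_J$ are martingale differences, so (F5) applies. For fixed $k$, put $\zeta_k$ in the initial $\sigma$-field and group the terms by the second largest element of $J$, with $h_{\{k\}}$ as the initial term. This is again a martingale. Repeat $d$ times.
\end{proof}

\section{Pseudodifferential and Schr\"odinger Operators on $\Af$}\label{S3}

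\subsection{The isotropic operator}

Let $\|\cdot\|$ be the adelic norm of \cite{TZ}, with balls $B_r$ and spheres $S_r$ centered at $0$. Let $D^\alpha$, $\alpha>0$, be the operator with symbol $\|\xi\|^\alpha$. The next result adapts the trace class argument of \cite{SiSp}, \cite{SW2}. It is not needed later, but it explains our choice of kinetic term.

\begin{proposition}\label{PropIso}
For every real, locally bounded Borel function $V$ on $\Af$, the operator $D^\alpha+V$ has no absolutely continuous spectrum. The same holds for $D_p^b+V$ on $L^2(\mathbb{Q}_p)$.
\end{proposition}

\begin{proof}
Let $r\geq2$ run over the prime powers, let $r_+$ be the next one, and put $c_r=r^{-\alpha}-r_+^{-\alpha}$. The operator $\mathsf{E}_r$ of averaging over the cosets of $B_r$ has as its symbol the indicator of $\{\|\xi\|<1/r\}$, see \cite[Section 3]{TZ}. Hence $D^\alpha=D_0-\sum_rc_r\mathsf{E}_r$, where $D_0$ has symbol $\max(\|\xi\|,\frac12)^\alpha$. This symbol is $\Zh$-periodic and tends to infinity. So each coset of $\Zh$ reduces $D_0$, and the restriction has compact resolvent.

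The operators $\mathsf{E}_r\one_{B_r}$ are projections of rank one, so $K=\sum_rc_r\mathsf{E}_r\one_{B_r}$ is of trace class. Every coset of $B_r$ other than $B_r$ lies in a single sphere. Therefore $D^\alpha+K+V$ is reduced by the compact open sets $\Zh$ and $S_r$, $r\geq2$, which partition $\Af$. On each of them it is a bounded perturbation of $D_0$. It is thus essentially self-adjoint on test functions and has pure point spectrum. Now apply (F1). On $\mathbb{Q}_p$, use the balls $p^{-k}\mathbb{Z}_p$.
\end{proof}

\subsection{The adelic Vladimirov operator}

Fix $1<a<3/2$ and $b>0$, and let $P\geq2$. With $\sigma_p$ as in \eqref{model}, put $\sigma=\sum_p\sigma_p$. Let $\Delta=\sum_p\sigma_pD_p^b$ be the self-adjoint operator with symbol $\sum_p\sigma_p|\xi_p|_p^b$, as in \cite{Weis}.

Let $\mathsf{E}_{p,k}$, $k\geq1$, be the projection on $\ell^2(\Gamma)$ that averages over the cosets of $p^{-k}\mathbb{Z}_p/\mathbb{Z}_p$. Its symbol is the indicator of $\{|\xi_p|_p\leq p^{-k}\}$. Consequently $\Delta-\sigma$ acts on $\ell^2(\Gamma)$ as the bounded, real and symmetric operator
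\begin{equation}\label{defT}
T=-\sum_{p,k}\sigma_{p,k}\mathsf{E}_{p,k},\qquad \sigma_{p,k}=\sigma_p(1-p^{-b})\,p^{-(k-1)b}.
\end{equation}

More generally, choose representatives $r$ of $\Af/\Zh$ with $r_p=0$ whenever $r_p\in\mathbb{Z}_p$. Then
\begin{equation}\label{sectors}
L^2(\Af)=\bigoplus_r\mathcal{H}_r,\qquad \mathcal{H}_r=\{\chi(rx)g(x):g\in\ell^2(\Gamma)\}.
\end{equation}
Each $\mathcal{H}_r$ reduces $\Delta$ and every $\Zh$-periodic potential. If $r_p\neq0$, then $|\xi_p|_p$ is constant on $r+\Zh$. So on $\mathcal{H}_r$ the operator $\Delta$ is a constant plus $T_r$, where $T_r$ is obtained from \eqref{defT} by deleting the finitely many primes with $r_p\neq0$.

The following proposition is essentially a theorem of Erd\H{o}s \cite{Erdos} on additive functions.

\begin{proposition}\label{PropFree}
The spectrum of $\Delta$ is purely singular continuous.
\end{proposition}

\begin{proof}
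On $\mathcal{H}_0$ the spectral type is that of the law of $Y=\sum_p\sigma_p|\xi_p|_p^b$, with $\xi$ uniform in $\Zh$. The summands are independent and discrete, and their largest atoms have mass $1-1/p$. Since $\sum1/p=\infty$, the theorems of L\'evy and of Jessen and Wintner \cite[Ch. 1]{Ell} show that the law is continuous and of pure type.

By Mertens' theorem, the event $\prod_{p\leq N}|\xi_p|_p^{-1}\leq N$ has probability $\prod_{p\leq N}(1-1/p)\sum_{n\leq N}1/n\geq c>0$. On this event $\sum_{p\leq N}\sigma_p|\xi_p|_p^b$ takes at most $N$ values. The independent tail $\sum_{p>N}\sigma_p(1-|\xi_p|_p^b)$ has mean $O(N^{-a})$. So $Y$ lies with probability at least $c/2$ in a set of measure $O(N^{1-a})$, and its law is singular. Deleting finitely many summands leaves the law continuous and of pure type. It cannot become absolutely continuous, since then the law of $Y$ would be too. This covers the other $\mathcal{H}_r$.
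\end{proof}

\subsection{Random potentials and their scattering matrix}

Fix a compact subset $\mathcal{K}$ of the open upper half-plane.

\begin{definition}\label{DefPot}
A $\Zh$-periodic random function $V$ on $\Af$ is a $\mathcal{K}$-potential if
\[
V_x=\operatorname{Re}w_x+(\operatorname{Im}w_x)\,C_x,\qquad x\in\Gamma,
\]
where the $C_x$ are independent standard Cauchy variables, and $(w_x)$ is any family of points of $\mathcal{K}$, either deterministic or random and independent of $(C_x)$.
\end{definition}

\begin{remark}\label{RemPot}
Taking $\operatorname{Im}w_x$ constant gives any bounded potential plus independent Cauchy noise of any fixed width. The resulting single-site laws are dense, in total variation, among all laws with a density. The class also contains the i.i.d. potentials with density $\rho$ such that $(1+v^2)\rho(v)$ is strictly positive and real analytic on $\mathbb{R}\cup\{\infty\}$. Indeed, the Cayley transform turns $\rho$ into a positive analytic function $\sum h_ne^{in\theta}$ on the circle. For $r<1$ close to $1$ the function $\sum h_nr^{-|n|}e^{in\theta}$ is still positive. So $\rho$ is a mixture of Poisson kernels whose poles lie in a compact set.
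\end{remark}

Let $H=\Delta-\sigma+\lambda V$ with $\lambda>0$, and let $H_0=T+\lambda V$ be its restriction to $\mathcal{H}_0=\ell^2(\Gamma)$. All our bounds will be uniform in $(w_x)$. We therefore condition on this family and treat it as deterministic.

Put $W_x=\lambda\operatorname{Re}w_x$ and $\Lambda_x=\lambda\operatorname{Im}w_x$. For $z=E+i\delta$ with $0<\delta\leq1$, define
\begin{equation}\label{defS}
A=T+W-i\Lambda-z,\qquad \Go=A^{-1},\qquad S=1+2i\Lambda^{1/2}\Go\Lambda^{1/2}.
\end{equation}
Then $\|\Go\|\leq1/\inf_x\Lambda_x$, and $\Go$ and $S$ are equal to their transposes. Let $\Omega$ be multiplication by $\omega_x=(C_x+i)/(C_x-i)$. The $\omega_x$ are independent and uniform on the unit circle.

\begin{lemma}\label{LemRes}
We have $\|S\|<1$. With $t=(\Omega^*-S)^{-1}$, the Green function $G(z)=(H_0-z)^{-1}$ is given by
\begin{equation}\label{resolvent}
G(z)=\Go+2i\,\Go\Lambda^{1/2}\,t\,\Lambda^{1/2}\Go .
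\end{equation}
Moreover $\E G(z)=\Go$.
\end{lemma}

\begin{proof}
Let $\psi=\Go\Lambda^{1/2}\varphi$. From $\operatorname{Im}\langle\psi,A\psi\rangle=-\langle\psi,(\Lambda+\delta)\psi\rangle$ we get $\|S\varphi\|^2=\|\varphi\|^2-4\delta\|\psi\|^2$. As $A$ is bounded, $\|S\|<1$.

Given $f$, put $\varphi=t\Lambda^{1/2}\Go f$ and $g=\Go(f+2i\Lambda^{1/2}\varphi)$. Then $(\Omega^*-1)\varphi=\Lambda^{1/2}g$. Since $1-\overline{\omega}_x=2i/(C_x+i)$, this says that $\Lambda_x(C_x+i)g(x)=-2i\Lambda_x^{1/2}\varphi(x)$. Adding $Ag=f+2i\Lambda^{1/2}\varphi$ gives $(H_0-z)g=f$, which is \eqref{resolvent}. Finally $t=\sum_{m\geq0}(\Omega S)^m\Omega$, and every nonconstant monomial in the $\omega_x$ has mean zero.
\end{proof}

\begin{corollary}\label{CorSpec}
Almost surely the spectrum of $H_0$ is $\mathbb{R}$.
\end{corollary}

\begin{proof}
Let $\mu_x$ be the spectral measure of $e_x$. By Lemma \ref{LemRes}, $\E\mu_x$ has density $\pi^{-1}\operatorname{Im}\Go_{xx}(E)=\pi^{-1}\|\Lambda^{1/2}\Go e_x\|^2$. On a compact interval $J$ this is bounded below uniformly in $x$. So there is $c>0$ with $\mathbb{P}(\mu_x(J)\geq c)\geq c$ for all $x$. With positive probability $\mu_x(J)\geq c$ for infinitely many $x$, and then the essential spectrum meets $J$. The latter event does not depend on any finite set of the $C_x$, so it has probability one.
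\end{proof}

\section{Blocks and Escape Rates on $\Af$}\label{S4}

In Sections \ref{S4}--\ref{S6} we fix $\lambda>0$ and a bounded open interval $I$, and we assume $E\in I$. The constants $c$ and $C$ may depend on $a,b,\lambda,\mathcal{K},I$, but not on $P$, $\delta$ or the scale $q\geq P$. We take $P$ large in terms of these constants.

\subsection{A filtration by compact open subgroups}

For real $q\geq1$ and for pairs $(p,k)$, put
\[
s(q)=\min\{1,(P/q)^a\},\qquad u(q)=\frac{s(q)}q,\qquad u_{p,k}=u(p)\,p^{-(k-1)b}.
\]
The function $u$ is strictly decreasing, and $s(p)/3\leq\sigma_p\leq s(p)$. Hence
\begin{equation}\label{tail}
\sum_{l\geq k}\sigma_{p,l}\leq p\,u_{p,k}\leq1 .
\end{equation}

\begin{definition}
Let $q\geq P$. A set $\mathcal{I}$ of pairs is $q$-admissible if it contains every pair with $u_{p,k}>u(q)$ and no pair with $u_{p,k}<u(q)$. Let $k_p$ be the number of $k$ with $(p,k)\in\mathcal{I}$. The cosets of $\Gamma_{\mathcal{I}}=\bigoplus_pp^{-k_p}\mathbb{Z}_p/\mathbb{Z}_p$ are called $q$-blocks.
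\end{definition}

If $(p,k)\in\mathcal{I}$, then $p\leq q$ and $p^{(k-1)b}\leq q^{1+a}$. So every $q$-admissible set and every $q$-block $B$ satisfy
\begin{equation}\label{count}
|\mathcal{I}|\leq Cq\log q,\qquad \log|B|\leq q^2 .
\end{equation}

Let $\mathcal{I}_0=\{(p,k):u_{p,k}\geq u(P)\}$. List the other pairs as $(p_n,k_n)$, $n\geq1$, in order of nonincreasing $u_{p,k}$, and define $q_n>P$ by $u(q_n)=u_{p_n,k_n}$. Let $\mathcal{I}_n$ consist of $\mathcal{I}_0$ and the first $n$ pairs. We call the cosets of $\Gamma_n=\Gamma_{\mathcal{I}_n}$ \emph{blocks of level $n$}. The groups $\Gamma_n$ increase to $\Gamma$, and $\Gamma_{n-1}$ has index $p_n\leq q_n$ in $\Gamma_n$. Blocks of level $0$ are $P$-blocks. Blocks of levels $n-1$ and $n$ are both $q_n$-blocks. By \eqref{count},
\begin{equation}\label{steps}
\#\{n:q_n\leq q\}\leq Cq\log q .
\end{equation}

\begin{lemma}\label{LemSib}
If $B$ and $B'$ are distinct blocks of level $n-1$ inside one block of level $n$, then $\|\one_BS\one_{B'}\|\leq Cu(q_n)$.
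\end{lemma}

\begin{proof}
Write $(p,k)=(p_n,k_n)$, $u=u(q_n)$ and $R=\sum_{l\geq k}\sigma_{p,l}\mathsf{E}_{p,l}$. Then $R=\mathsf{E}_{p,k}R\,\mathsf{E}_{p,k}$, and $\|R\|\leq pu\leq1$ by \eqref{tail}. The blocks lie in distinct cosets $Y,Y'$ of the subgroup $\{x\in\Gamma:x_p\in p^{1-k}\mathbb{Z}_p/\mathbb{Z}_p\}$. These cosets reduce $G'=(A+R)^{-1}$, and $\|\one_Y\mathsf{E}_{p,k}\|=p^{-1/2}$. Since $\Go=G'+G'(R+R\Go R)G'$, we obtain $\|\one_Y\Go\one_{Y'}\|\leq Cp^{-1}\|R\|\leq Cu$.
\end{proof}

\subsection{The escape rate from a block}

For $B\subset\Gamma$, let $S_B=\one_BS\one_B$, acting on $\ell^2(B)$. Put
\[
\mathcal{D}_B(\varphi)=\|\varphi\|^2-\|S_B\varphi\|^2\geq0 .
\]
This is the part of $\varphi$ that leaves $B$ or is absorbed in one scattering.

\begin{definition}
The escape rate $\eta_B$ of a finite set $B$ is the largest number in $[0,1]$ such that
\begin{equation}\label{escape}
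\eta_B\|\varphi\|^2\leq\mathcal{D}_B(\varphi)+\|(\Omega^*-S_B)\varphi\|^2\qquad\text{for all }\varphi\in\ell^2(B).
\end{equation}
\end{definition}

Fix a $q$-block $B=\prod_pB_p$. Translating $W$ and $\Lambda$ if necessary, we may assume that $B=\Gamma_{\mathcal{I}}$. Write $T=\Tin+\Tout$, where $\Tin$ contains the terms of \eqref{defT} with $(p,k)\in\mathcal{I}$. Thus $\Tin$ is reduced by the cosets of $B$, and $\Tout=-\sum_pR_p$ with $R_p=\sum_{l>k_p}\sigma_{p,l}\mathsf{E}_{p,l}$.

\begin{lemma}\label{LemOut}
We have $\|\Tout\one_B\|\leq C$. The same bound holds if one prime is omitted from $\Tout$.
\end{lemma}

\begin{proof}
Put $m_p=\min\{1/P,u(p)\}$, so that $\sum_pm_p\leq C$. By \eqref{tail}, $\|R_p\|\leq pm_p\leq1$. As in the proof of Lemma \ref{LemSib}, compression to $B_p$ gains a factor $1/p$. So the compressions of $R_p$ and $R_p^2$ to $\ell^2(B_p)$ have norm at most $m_p$. Different primes act on different tensor factors. Hence $\|\one_B\Tout^2\one_B\|\leq\sum m_p+(\sum m_p)^2$.
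\end{proof}

For $L\geq\log^2q$, let $Q$ be the spectral projection of $\Tin$ on $\ell^2(B)$ for the set $\{|\cdot|>L\}$. The next lemma shows that a wave inside $B$ forces a wave outside. It uses all the primes between $q$ and $2q$.

\begin{lemma}\label{LemLeak}
Let $\psi\in\ell^2(\Gamma)$ satisfy $A\psi=0$ outside $B$. Write $\psi_B=\one_B\psi$ and $\psi'=\psi-\psi_B$. Then
\[
\|(1-Q)\psi_B\|\leq CL\,\frac{\sqrt{\log q}}{s(q)}\,\|\psi'\| .
\]
\end{lemma}

\begin{proof}
Put $v=(1-Q)\psi_B$. In this proof $p$ runs over the primes in $(q,2q]$, for which $B_p=\{0\}$. Let $Z_p$ be the set of the $p-1$ nonzero elements of $p^{-1}\mathbb{Z}_p/\mathbb{Z}_p$, and define
\[
g_p=\sum_{h\in Z_p}v(\cdot-h),\qquad g=\sum_pg_p .
\]
The $g_p$ have disjoint supports outside $B$. So $\|g\|^2=\nu\|v\|^2$, where $\nu=\sum_p(p-1)\geq cq^2/\log q$ by Chebyshev's bounds. From $\langle g,A\psi\rangle=0$ we get
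\begin{equation}\label{test}
|\langle g,T\psi_B\rangle|\leq\|\one_{B^c}A^*g\|\,\|\psi'\| .
\end{equation}
For $x\in B$ and $h\in Z_p$ we have $(T\psi_B)(x+h)=-\beta_p\psi_B(x)$, with $\beta_p=\sum_l\sigma_{p,l}p^{-l}\geq cu(q)$. Since $\langle v,\psi_B\rangle=\|v\|^2$, the left side of \eqref{test} is at least $cu(q)\nu\|v\|^2$.

For the right side, $\|\Tin g\|\leq L\|g\|$, because $\Tin$ commutes with translations and is reduced by the cosets of $B$. Also $\|\Tout g_p\|\leq C\|g_p\|$, by $\|R_p\|\leq1$ and Lemma \ref{LemOut} with $p$ omitted. A point in the support of $\one_{B^c}\Tout g_p$ has a nonzero $p$-coordinate, and at most two of its coordinates lie outside the corresponding factors of $B$. So each point belongs to at most two of these supports, and $\|\one_{B^c}\Tout g\|\leq C\|g\|$. Altogether $\|\one_{B^c}A^*g\|\leq CL\sqrt\nu\,\|v\|$. Thus $\|v\|\leq CL\|\psi'\|/(u(q)\sqrt\nu)$.
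\end{proof}

\begin{proposition}\label{PropEscape}
Let $B$ be a $q$-block, and put $\eta(q)=s(q)^2/\log^{10}q$. Then $\eta_B\geq q^{-12}$ for all values of the phases, and
\[
\mathbb{P}\bigl(\eta_B<\eta(q)\bigr)\leq e^{-q}.
\]
\end{proposition}

\begin{proof}
Let $N=\{x\in B:\operatorname{Re}\omega_x\leq0\}$. Suppose for the moment that
\begin{equation}\label{UP}
\|\one_Nh\|\geq\tfrac12\|h\|\qquad\text{for all }h\text{ in the range of }Q .
\end{equation}
Given $\varphi\in\ell^2(B)$, put $g=\Lambda^{1/2}\varphi$, $\psi=\Go g$ and $f=(\Omega^*-S_B)\varphi$. Define $\psi_B$, $\psi'$ and $v=(1-Q)\psi_B$ as above, and let $\mu=\sqrt{\log q}/s(q)$. Since $S$ is a contraction,
\[
\mathcal{D}_B(\varphi)\geq\|\one_{B^c}S\varphi\|^2\geq c\|\psi'\|^2 .
\]
Lemma \ref{LemLeak} gives $\|v\|\leq CL\mu\|\psi'\|$. By Lemma \ref{LemOut}, the equation $A\psi=g$ restricted to $B$ implies $\|g-\Tin\psi_B\|\leq C\|\psi\|$. Applying $Q$ and $1-Q$, we find
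\begin{equation}\label{twoparts}
L\|Q\psi_B\|\leq\|g\|+C\|\psi\|,\qquad \|(1-Q)g\|\leq L\|v\|+C\|\psi\| .
\end{equation}
As $L$ is large, the first inequality yields
\begin{equation}\label{psibound}
\|\psi\|\leq CL\mu\|\psi'\|+2L^{-1}\|g\| .
\end{equation}
Next, $f=(\Omega^*-1)\varphi-2i\Lambda^{1/2}\psi_B$, and $|\overline{\omega}_x-1|\geq\sqrt2$ on $N$. Hence $\|\one_Ng\|\leq C(\|f\|+\|\psi\|)$. Using \eqref{UP} for $h=Qg$, and then \eqref{twoparts} and \eqref{psibound}, we obtain
\[
\|g\|\leq3\|(1-Q)g\|+2\|\one_Ng\|\leq CL^2\mu\|\psi'\|+C\|f\|+CL^{-1}\|g\| .
\]
The last term can be absorbed. So \eqref{UP} implies $\eta_B\geq c\,s(q)^2/(L^4\log q)$.

Take first $L=q^2$. Since $\|\Tin\|\leq\sigma\leq CP<L$, we have $Q=0$, and \eqref{UP} is trivial. As $s(q)\geq q^{-a}$, this gives $\eta_B\geq q^{-12}$.

Take now $L=\log^2q$, so that \eqref{UP} implies $\eta_B\geq\eta(q)$. The diagonal entry $\varrho=\langle e_x,Qe_x\rangle$ is the Haar measure of the set of $\xi\in\Zh$ at which the symbol of $\Tin$ exceeds $L$ in modulus. That modulus is at most the number of $p\leq q$ with $|\xi_p|_p<1$. Therefore
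\[
\varrho\leq2^{-L}\prod_{p\leq q}(1+1/p)\leq2^{-L}(q+1)\leq q^{-4}.
\]
The operator $Q\one_NQ=\sum_{x\in B}\one_N(x)\,Qe_xe_x^*Q$ is a sum of independent positive operators of norm at most $\varrho$, and its mean is $Q/2$. By (F4) and \eqref{count}, condition \eqref{UP} fails with probability at most $\exp(q^2-q^4/16)\leq e^{-q}$.
\end{proof}

\section{The Green Function on $\Af$}\label{S5}

For finite $B\subset\Gamma$ and $\kappa\geq0$, define on $\ell^2(B)$
\begin{equation}\label{series}
t_B(\kappa)=\bigl((1+\kappa)\Omega^*-S_B\bigr)^{-1}=\sum_{m\geq0}(1+\kappa)^{-m-1}(\Omega S_B)^m\Omega,\qquad t_B=t_B(0).
\end{equation}
These matrices are symmetric, they depend only on the phases in $B$, and $\|t_B(\kappa)\|\leq1/\kappa$. The parameter $\kappa$ is an auxiliary absorption. The quantity we control is
\[
M(B)=\sup\bigl\{\E|\varphi^\tp t_B\varphi'|^2:\ \|\varphi\|=\|\varphi'\|=1\bigr\},
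\]
where the vectors are deterministic. Let $M_n$ be the supremum of $M(B)$ over all blocks of level $n$. The terms of \eqref{series} are homogeneous of different degrees in the phases, hence orthogonal. It follows that
\begin{equation}\label{mono}
\E|\varphi^\tp t_B(\kappa)\varphi'|^2\leq M(B)\|\varphi\|^2\|\varphi'\|^2\qquad\text{for all }\kappa\geq0 .
\end{equation}
At scale $q$ we write $X\lesssim Y$ for $X\leq C(\log q)^CY$.

\subsection{Estimates for one block}

\begin{lemma}\label{LemWard}
Let $B$ be a $q$-block and let $0\leq\kappa\leq1$.
\begin{itemize}
\item[(i)] $\|t_B(\kappa)\|\leq5/(\eta_B+\kappa)$.
\item[(ii)] If $M(B)\leq\log^{21}q$, then $\|t_B(\kappa)\varphi\|_4^2\lesssim\|\varphi\|^2/(\eta(q)+\kappa)$ for every deterministic $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|\varphi\|=1$ and $\psi=t_B(\kappa)\varphi$. Taking norms in $(1+\kappa)\Omega^*\psi=S_B\psi+\varphi$ gives
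\[
\mathcal{D}_B(\psi)+(2\kappa+\kappa^2)\|\psi\|^2=1+2\operatorname{Re}\langle S_B^*\varphi,\psi\rangle .
\]
Also $\|(\Omega^*-S_B)\psi\|^2\leq2+2\kappa^2\|\psi\|^2$. Inserting both into \eqref{escape} and using $\kappa\leq1$, we get
\begin{equation}\label{ward}
(\eta_B+\kappa)\|\psi\|^2\leq3+2|\langle S_B^*\varphi,t_B(\kappa)\varphi\rangle| .
\end{equation}
The right side is at most $3+2\|\psi\|$, and (i) follows. By \eqref{mono}, the right side has $L^2$ norm at most $3+2M(B)^{1/2}$. This proves (ii) on the event $\eta_B\geq\eta(q)$. The complementary event has probability at most $e^{-q}$, and on it $\|\psi\|\leq5q^{12}$, so its contribution is negligible.
\end{proof}

\subsection{Passing to the next level}

Put $\epsilon=(3-2a)/4$. Fix $n\geq1$ and assume that
\begin{equation}\label{hyp}
M_{n-1}\leq\log^{21}P .
\end{equation}
We abbreviate $q=q_n$, $p=p_n$, $u=u(q)$ and $\eta=\eta(q)$, and we set
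\begin{equation}\label{params}
\beta=\frac{qu^2}\eta\lesssim\frac1q,\qquad \kappa_0=q^\epsilon u\leq1 .
\end{equation}
Let $B$ be a block of level $n$, and let $B^1,\ldots,B^p$ be its blocks of level $n-1$. Write $\varphi_j$ for the restriction of a vector $\varphi$ to $B^j$. Decompose
\[
S_B=\bigoplus_jS_{B^j}+U,\qquad \tau(\kappa)=\bigoplus_j\tau_j(\kappa),\quad \tau_j(\kappa)=t_{B^j}(\kappa),\qquad \tau=\tau(0).
\]
Then $U$ is symmetric, $\|U\|\leq2$, $U_{jj}=0$, and $\|U_{jl}\|\leq Cu$ by Lemma \ref{LemSib}. The $\tau_j$ are independent, and $t_B(\kappa)^{-1}=\tau(\kappa)^{-1}-U$.

The expansion of $t_B(\kappa)$ in powers of $U$ is useful only when $\kappa$ is larger than $u$. We first treat that range.

\begin{lemma}\label{LemWords}
Let $\varphi$ be a deterministic unit vector, and let $X=U\tau\varphi$. Then
\[
\|t_B(\kappa)X\|_4^2\lesssim\beta/\kappa\qquad\text{for }\kappa_0\leq\kappa\leq1 .
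\]
\end{lemma}

\begin{proof}
Put $Y_d=\tau(\kappa)\bigl(U\tau(\kappa)\bigr)^dX$. We claim that, for each fixed $d\geq0$,
\begin{equation}\label{Yd}
\|Y_d\|_4^2\lesssim q^{-\epsilon d}\,\beta/\kappa .
\end{equation}
The vector $Y_d$ is the sum of the words
\[
h_{\mathbf j}=\tau_{j_{d+1}}(\kappa)\,U_{j_{d+1}j_d}\,\tau_{j_d}(\kappa)\cdots\tau_{j_1}(\kappa)\,U_{j_1j_0}\,\tau_{j_0}(0)\,\varphi_{j_0},
\]
over the sequences $\mathbf j=(j_0,\ldots,j_{d+1})$ in which consecutive entries differ. Let $J$ be the set of entries of $\mathbf j$, and let $r=|J|\geq2$. The word depends only on the phases in the blocks $B^j$ with $j\in J$. By \eqref{series}, it is a power series in the phases of each of these blocks, without constant term. So its average over any one of these blocks vanishes. At most $(d+2)^{d+2}$ sequences have the same set $J$, and Lemma \ref{LemHoef} gives
\[
\|Y_d\|_4^2\leq C_d\sum_{\mathbf j}\|h_{\mathbf j}\|_4^2 .
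\]

We estimate a word from right to left. When an index occurs for the first time, the corresponding factor acts on a vector that is independent of it. So Lemma \ref{LemWard}(ii) applies conditionally. It costs $\eta^{-1}$ for $j_0$, and $\kappa^{-1}$ for each later new index. When an index is repeated, we use $\|\tau_j(\kappa)\|^2\leq\kappa^{-2}$. Thus
\[
\|h_{\mathbf j}\|_4^2\lesssim u^{2(d+1)}\,\eta^{-1}\,\kappa^{-(r-1)}\,\kappa^{-2(d+2-r)}\,\|\varphi_{j_0}\|^2 .
\]
There are at most $C_dq^{r-1}$ sequences with given $j_0$ and $r$. Hence
\[
\|Y_d\|_4^2\lesssim\frac\beta\kappa\sum_{r=2}^{d+2}\Bigl(\frac{qu^2}\kappa\Bigr)^{r-2}\Bigl(\frac{u^2}{\kappa^2}\Bigr)^{d+2-r}.
\]
Since $qu\leq1$ and $u/\kappa\leq q^{-\epsilon}$, both ratios are at most $q^{-\epsilon}$. This proves \eqref{Yd}.

Now fix an integer $D\geq5/\epsilon$. By the resolvent identity,
\[
t_B(\kappa)X=\sum_{d=0}^DY_d+t_B(\kappa)UY_D .
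\]
Here $\|t_B(\kappa)U\|^2\leq4u^{-2}\leq4q^5$, so the lemma follows from \eqref{Yd}.
\end{proof}

\begin{lemma}\label{LemRem}
Let $\varphi,\varphi'$ be deterministic unit vectors, and let $X=U\tau\varphi$ and $X'=U\tau\varphi'$. Then
\[
\|X^\tp t_BX'\|_2\lesssim q^{a-2+\epsilon}.
\]
\end{lemma}

\begin{proof}
The matrix $t_B(\kappa)$ is symmetric and tends to $0$ as $\kappa\to\infty$. Its derivative is $-t_B(\kappa)\Omega^*t_B(\kappa)$. Therefore
\[
|X^\tp t_BX'|\leq\int_0^\infty\|t_B(\kappa)X\|\,\|t_B(\kappa)X'\|\,d\kappa .
\]
We bound the $L^2$ norm of the integral over three ranges.

On $[\kappa_0,1]$, Lemma \ref{LemWords} and the Cauchy--Schwarz inequality give a contribution $\lesssim\beta\log(1/\kappa_0)\lesssim\beta$.

For $\kappa\geq1$ we have $\|t_B(\kappa)X\|\leq\|X\|/\kappa\leq3\|t_B(1)X\|/\kappa$. The contribution is again $\lesssim\beta$.

For $\kappa\leq\kappa_0$, the resolvent identity and Lemma \ref{LemWard}(i) give
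\[
\|t_B(\kappa)X\|\leq\Bigl(1+\frac{5\kappa_0}{\eta_B+\kappa}\Bigr)\|t_B(\kappa_0)X\| .
\]
On the event $\eta_B\geq\eta$, the integral is thus at most
\[
C\kappa_0(1+\kappa_0/\eta)\,\|t_B(\kappa_0)X\|\,\|t_B(\kappa_0)X'\| ,
\]
whose $L^2$ norm is $\lesssim\beta(1+\kappa_0/\eta)$ by Lemma \ref{LemWords}. The complementary event has probability at most $e^{-q}$. On it the integral is at most $q^C$, by the deterministic part of Proposition \ref{PropEscape} for $B$ and for the $B^j$. So its contribution is negligible.

Finally $\beta\lesssim1/q$, and $\kappa_0/\eta\lesssim q^{\epsilon-1}/s(q)\leq q^{a-1+\epsilon}$.
\end{proof}

\begin{proposition}\label{PropStep}
If $P$ is large and \eqref{hyp} holds, then $M_n\leq M_{n-1}+q_n^{-1-\epsilon}$.
\end{proposition}

\begin{proof}
Let $\varphi,\varphi'$ be unit vectors in $\ell^2(B)$. In \eqref{series}, average over all the phases outside $B^j$. Only the paths that stay in $B^j$ survive. So the conditional expectation of $t_B$ given the phases in $B^j$ is $\tau_j$, extended by zero. Hence the entries of $t_B-\tau$ are orthogonal to those of every $\tau_j$, and
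\begin{equation}\label{pyth}
\E|\varphi^\tp t_B\varphi'|^2=\sum_j\E|\varphi_j^\tp\tau_j\varphi_j'|^2+\E|\varphi^\tp(t_B-\tau)\varphi'|^2 .
\end{equation}
The first sum is at most $M_{n-1}\sum_j\|\varphi_j\|^2\|\varphi_j'\|^2\leq M_{n-1}$, with no loss in the constant.

For the second term we use $t_B-\tau=\tau U\tau+\tau Ut_BU\tau$. The summands of
\[
\varphi^\tp\tau U\tau\varphi'=\sum_{j\neq l}\varphi_j^\tp\tau_jU_{jl}\tau_l\varphi_l'
\]
are orthogonal for different sets $\{j,l\}$. Averaging first over $B^j$, and then using Lemma \ref{LemWard}(ii), we get
\[
\E|\varphi^\tp\tau U\tau\varphi'|^2\leq CM_{n-1}u^2\sum_{j\neq l}\|\varphi_j\|^2\,\E\|\tau_l\varphi_l'\|^2\lesssim\frac{u^2}\eta\lesssim q^{-2}.
\]
Moreover $\varphi^\tp\tau Ut_BU\tau\varphi'=X^\tp t_BX'$. By Lemma \ref{LemRem}, the last term of \eqref{pyth} is therefore $\lesssim q^{2a-4+2\epsilon}=q^{-1-2\epsilon}$. For large $P$ it is at most $q^{-1-\epsilon}$.
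\end{proof}

\subsection{The infinite volume bound}

\begin{theorem}\label{ThmGreen}
There are constants $P_0$ and $C$, depending only on $a,b,\lambda,\mathcal{K},I$, with the following property. If $P\geq P_0$, then for every unit vector $f\in\ell^2(\Gamma)$,
\[
\sup_{E\in I,\ 0<\delta\leq1}\E\,\bigl|\langle f,G(E+i\delta)f\rangle\bigr|^2\leq C\log^{21}P .
\]
\end{theorem}

\begin{proof}
Blocks of level $0$ are $P$-blocks, and $\eta(P)=\log^{-10}P$. By Lemma \ref{LemWard}(i) and Proposition \ref{PropEscape},
\[
M_0\leq25\log^{20}P+25P^{24}e^{-P}\leq26\log^{20}P .
\]
By \eqref{steps}, for large $P$,
\[
\sum_{n\geq1}q_n^{-1-\epsilon}\leq C\sum_{j\geq0}(2^jP)^{-\epsilon}\log(2^jP)\leq1 .
\]
Induction with Proposition \ref{PropStep} now gives $M_n\leq M_0+1\leq\log^{21}P$ for all $n$.

Since $\|S\|<1$ and $\Gamma_n\uparrow\Gamma$, the series \eqref{series} shows that $t_{\Gamma_n}\one_{\Gamma_n}\to t$ strongly. By Fatou's lemma, $\E|\varphi^\tp t\varphi'|^2\leq\|\varphi\|^2\|\varphi'\|^2\log^{21}P$ for all $\varphi,\varphi'\in\ell^2(\Gamma)$. Apply this in \eqref{resolvent}, with $\varphi=\Lambda^{1/2}\Go\bar f$ and $\varphi'=\Lambda^{1/2}\Go f$.
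\end{proof}

\section{Absolutely Continuous Spectrum on $\Af$}\label{S6}

\begin{theorem}\label{ThmAC}
Let $P\geq P_0$. Almost surely the spectrum of $H_0$ contains $I$ and is purely absolutely continuous there. In particular, the absolutely continuous spectrum of $H$ on $L^2(\Af)$ contains $I$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmGreen} and Fatou's lemma,
\[
\E\liminf_{\delta\downarrow0}\int_I|G_{xx}(E+i\delta)|^2dE<\infty\qquad\text{for every }x\in\Gamma .
\]
By (F2), almost surely the spectral measures of all the vectors $e_x$ are absolutely continuous on $I$. These vectors form a basis. The spectrum contains $I$ by Corollary \ref{CorSpec}, and $H_0$ is a direct summand of $H$ by \eqref{sectors}.
\end{proof}

The same bound has a dynamical meaning. A solution of the Schr\"odinger equation with energy in $I$ spends a bounded expected time in its initial state.

\begin{corollary}
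Let $P\geq P_0$. For every unit vector $f\in\ell^2(\Gamma)$,
\[
\E\int_{\mathbb{R}}\bigl|\langle f,e^{-i\theta H_0}\one_I(H_0)f\rangle\bigr|^2d\theta\leq C\log^{21}P .
\]
\end{corollary}

\begin{proof}
On $I$, the spectral measure of $f$ has density $\pi^{-1}\operatorname{Im}\langle f,G(E+i0)f\rangle$. Apply Plancherel's theorem, Fatou's lemma and Theorem \ref{ThmGreen}.
\end{proof}

\section{Localization and the Anderson Transition on $\Af$}\label{S7}

In this section $P$ is fixed, while $E$ and $\lambda$ vary. Constants may depend on $a,b,P,\mathcal{K}$. We use the method of Aizenman and Molchanov \cite{AM}, in the form adapted to random phases by Joye \cite{Joye}.

Fix $\gamma<1$ with $\gamma>2/(1+a)$ and $\gamma>1/(1+b)$. For a matrix $Z$, put $[Z]=\sup_x\sum_y|Z_{xy}|^\gamma$, and let $Z^{\mathrm{od}}$ be its off-diagonal part. The quantity $[\,\cdot\,]$ is subadditive and submultiplicative. The entry $T_{xy}$, $x\neq y$, vanishes unless $x-y$ has a single nonzero coordinate. If that coordinate has $p$-adic absolute value $p^k$, then $|T_{xy}|\leq\sigma_pp^{-k-(k-1)b}$. Hence
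\begin{equation}\label{Theta}
[T^{\mathrm{od}}]\leq\sum_p\sigma_p^\gamma\sum_{k\geq1}p^{k(1-\gamma)-(k-1)b\gamma}<\infty .
\end{equation}
The same bound holds for every $T_r$.

\begin{lemma}\label{LemFM}
There is $R<\infty$ such that, whenever $|E|+\lambda\geq R$,
\[
\sup_{0<\delta\leq1}\ \sup_x\sum_y\E|G_{xy}(E+i\delta)|^\gamma<\infty .
\]
The same $R$ works if $T$ is replaced by any $T_r$.
\end{lemma}

\begin{proof}
For large $R$, the diagonal entries $T_{xx}+\lambda\overline{w}_x-z$ of $A$ have modulus at least $m=c(|E|+\lambda)$. The Neumann series around the diagonal and \eqref{Theta} give $[\Go]\leq2m^{-\gamma}$ and $[(\Go)^{\mathrm{od}}]\leq Cm^{-2\gamma}$. Since $\Lambda_x\leq Cm$, it follows that $[S^{\mathrm{od}}]\leq Cm^{-\gamma}$.

Let $B$ be finite and $x\in B$. By the Schur complement formula, $t_B(x,x)=(\overline{\omega}_x-\zeta)^{-1}$ with $\zeta$ independent of $\omega_x$, and for $y\neq x$
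\[
t_B(x,y)=t_B(x,x)\sum_{v\in B\setminus\{x\}}S_{xv}\,t_{B\setminus\{x\}}(v,y).
\]
The average of $|\overline{\omega}_x-\zeta|^{-\gamma}$ over $\omega_x$ is bounded by a constant $C_\gamma$, uniformly in $\zeta$. Choose $R$ so that $C_\gamma[S^{\mathrm{od}}]\leq1/2$. Induction on $|B|$ then gives $\sum_y\E|t_B(x,y)|^\gamma\leq2C_\gamma$. By Fatou's lemma the same holds for $t$, and \eqref{resolvent} completes the proof.
\end{proof}

\begin{proposition}\label{PropLoc}
Almost surely $H_0$ has pure point spectrum in $\{E:|E|+\lambda>R\}$. If $\lambda\geq R$, then almost surely $H$ has pure point spectrum on all of $L^2(\Af)$.
\end{proposition}

\begin{proof}
We have $\|G(z)e_x\|^\gamma\leq\sum_y|G_{xy}(z)|^\gamma$, and $\|G(E+i\delta)e_x\|$ increases as $\delta\downarrow0$. So Lemma \ref{LemFM} verifies the hypothesis of (F3). If $\lambda\geq R$, this applies at all energies to each of the countably many summands in \eqref{sectors}.
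\end{proof}

Combining Propositions \ref{PropFree} and \ref{PropLoc} with Corollary \ref{CorSpec} and Theorem \ref{ThmAC}, we obtain our main result.

\begin{theorem}\label{ThmMain}
Let $1<a<3/2$ and $b>0$. Let $V$ be a $\mathcal{K}$-potential, and let
\[
H=\sum_p\Bigl(1+\frac pP\Bigr)^{-a}(D_p^b-1)+\lambda V\qquad\text{on }L^2(\Af).
\]
Given $\lambda_*>0$ and a bounded open interval $I$, there is $P_0$ such that for every $P\geq P_0$ the following assertions hold almost surely.
\begin{itemize}
\item[(i)] For $\lambda=0$, the spectrum of $H$ is purely singular continuous.
\item[(ii)] For $\lambda=\lambda_*$, the absolutely continuous spectrum of $H$ contains $I$. The restriction of $H$ to $\Zh$-periodic functions has spectrum $\mathbb{R}$. This spectrum is purely absolutely continuous in $I$, and pure point outside a bounded interval.
\item[(iii)] For each sufficiently large $\lambda$, the spectrum of $H$ is pure point.
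\end{itemize}
\end{theorem}

\end{document}
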